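# Random Formulas Are Hard Modulo the Polynomial Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen asked for proof-size lower bounds that are caused by quantifier alternation, and formalized them as lower bounds that survive oracle access to the polynomial hierarchy. We prove that such hardness is typical at the phase transition of random quantified Boolean formulas. Fix an odd $q\ge5$, and draw a formula with $q$ quantifier blocks of $n$ variables and logarithmic clause width from the Chen–Interian model, at a critical density. With overwhelming probability, every depth-$d$ Frege falsity proof has size $2^{n^{\Omega(1/d)}}$, even if each inference may use an oracle for formulas with $q-2$ blocks. With $q-1$ blocks, a false formula has a one-line proof. To obtain this result we locate the phase transition, and we show that the winning positions of a critical formula are pseudorandom for bounded-depth circuits.

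## 1 Introduction

**Background.** A proof system for quantified Boolean formulas (QBFs) inherits the lower bounds of its propositional fragment, but such bounds say nothing about quantifiers. Chen [8] proposed to exclude them by letting the proof checker consult a level of the polynomial hierarchy (PH). He lifted QU-resolution to a *proof system ensemble* of this kind, *relaxing QU-res*, and proved an exponential lower bound for it on formulas that encode a counting game.

Beyersdorff, Hinde and Pich [4] showed that propositional hardness can persist in relaxing QU-res, whose oracle supplies only axioms, and they allowed oracle calls throughout a proof. Lower bounds that survive an NP oracle are now called *genuine*. They have a substantial theory [1, 2] and are used to analyse solvers [5]. For bounded-depth Frege systems with universal reduction, lower bounds are obtained by building a hard function, such as parity, into the formula [3].

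These constructions show that alternation can cause hardness. They leave open whether it does so in formulas that nobody has designed. For resolution, the corresponding question was answered by Chvátal and Szemerédi [10]. The standard model of random QBFs is that of Chen and Interian [9], in which each clause draws a fixed number of literals from each quantifier block. Its threshold has been located in a special two-block case [11]. To our knowledge, no genuine lower bound was known for this model.

The closest earlier result is due to Beyersdorff, Blinkhorn and Hinde [1]. They proved genuine lower bounds for QU-resolution, cutting planes and polynomial calculus on a tailored distribution, which combines many variable-disjoint random formulas. Those QBFs have three blocks, so a fixed level of the PH decides them. Their method, which counts the responses of a strategy, also gives no bound for bounded-depth Frege.

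**Contributions.** We prove an analog of the Chvátal–Szemerédi theorem modulo the PH, for bounded-depth Frege.

We work with an ensemble that we call *relaxing Frege* (Section 3). Its lines are circuits. Its only rule is Chen's oracle rule, applied to the formula together with all lines derived so far; at *level* $\ell$ the oracle evaluates $\Pi_\ell$ formulas. The rule includes every propositional inference, universal reduction, and the elimination of several quantifier blocks in one step.

Let $q\ge5$ be odd. Consider random QBFs with $q$ blocks of $n$ variables, whose clauses take $\lceil C\log n\rceil$ literals from each block, for a large constant $C$. Our results are as follows.

- We determine the window of densities in which the probability of falsity rises from almost $0$ to almost $1$, and the asymptotic probability throughout it (Theorem 4.1). The formulas in this window have polynomial size.
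- Throughout the window, with probability at least $1-2^{-n^2}$, every falsity proof of level $q-2$ and depth $d$ has size $2^{n^{\Omega(1/d)}}$ (Theorem 6.1). The bound remains superpolynomial for $d=o(\log n/\log\log n)$.
- The level is optimal, since at level $q-1$ one line suffices. Letting $q$ grow gives random formulas that are hard at every level (Corollary 6.4).

The proof has three parts. First, we show that the positions reached by a winning move behave like independent rare events. These events depend on common clauses, so we need a new variant of Janson's inequality [14, 16]. Second, we show that these positions fool bounded-depth circuits, including circuits chosen after the formula. Consequently, no small circuit that accepts only winning moves accepts a noticeable fraction of them. Third, we turn a short proof into a strategy with which the existential player defeats one of the proof's own oracle calls.

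Logarithmic clause width is a familiar regime for random formulas [12], and our argument needs it. The critical window is narrow, and some restriction on the density is necessary: at high densities the matrix is unsatisfiable, and one oracle call detects this. Two auxiliary proofs appear in the appendix.

## 2 Preliminaries

We write $\log$ for the binary logarithm and $t_+$ for $\max(t,0)$.

**Quantified Boolean circuits.** A *QBC* $\Phi=\vec P:\phi$ consists of a quantifier prefix and a Boolean circuit. We view it as a game between the players $\exists$ and $\forall$. A *position of length $i$* is an assignment $a$ to the first $i$ variables of $\vec P$. Substituting $a$ gives a QBC $\Phi[a]$, and we call $a$ *true* or *false* according to the value of $\Phi[a]$. If $\exists$ follows a winning strategy from a true position, all later positions are true. Two positions are *comparable* if one is an initial segment of the other.

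**Relaxations.** A prefix is $\Pi_\ell$ if it has the form $\forall^*\exists^*\forall^*\cdots$ with $\ell$ possibly empty groups. Following [8], a *relaxation* of a QBC reorders its prefix so that a universal variable that preceded an existential variable still precedes it. A winning strategy for $\exists$ remains legal after this reordering, so every relaxation of a true QBC is true.

**Circuits.** Circuits have AND and OR gates of unbounded fan-in, and negations, which do not count toward depth. Size counts gates and wires. For a function $f$ on a Boolean cube, $\mathbb E f$, the norms $\|f\|_p$ and the Fourier coefficients $\hat f(S)$ refer to the uniform distribution.

**Probability.** We use product measures on $\mathbb N^M$. Harris's inequality says that two increasing functions, or two decreasing functions, are nonnegatively correlated. Hence conditioning on an increasing event makes the measure stochastically larger. By Strassen's theorem, the conditioned and the original measure then have a coordinatewise ordered coupling. The same holds, with the order reversed, for decreasing events.

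The next lemma is a use of Shearer's inequality in the manner of [13].

**Lemma 2.1.** *Let $G$ be a $[0,1]$-valued function of independent coordinates, with $\mathbb EG>0$. Let $T$ be an independent random set of coordinates that contains each one with probability at most $\gamma$. Let $g_T$ be the conditional expectation of $G$ given the coordinates in $T$. Then*
$$\mathbb E_T\,\mathbb E\,(1-g_T/\mathbb EG)_+\le\sqrt{\tfrac{\gamma}{2}\ln(1/\mathbb EG)}.$$

**Proof.** Reweight the measure by $G/\mathbb EG$. The new measure has relative entropy at most $\ln(1/\mathbb EG)$ with respect to the old one. By Shearer's inequality for relative entropy, the marginals on $T$ have average relative entropy at most $\gamma\ln(1/\mathbb EG)$. The inner expectation in the statement is the total variation distance between these marginals. Apply Pinsker's and Jensen's inequalities. $\Box$

## 3 Relaxing Frege

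A *line of index $i$* for $\Phi=\vec P:\phi$ is a circuit $L$ on the first $i$ variables. It *rejects* a position $a$ if $a$ has length $i$ and $L(a)=0$.

**Definition 3.1.** Let $\ell\ge2$. A *proof of level $\ell$* is a sequence of lines $L_1,L_2,\ldots$ such that, whenever $L_t$ rejects $a$, the QBC
$$(\vec P:\phi\wedge L_1\wedge\cdots\wedge L_{t-1})[a]$$
has a false $\Pi_\ell$-relaxation. It is a *falsity proof* if its last line is the constant $0$. Its *size* is the total size of its lines, and its *depth* is their maximum depth.

Relative to a proof, call a position *fresh* if some line $L_t$ rejects it while none of $L_1,\ldots,L_{t-1}$ rejects a proper initial segment of it. We call $t$ a *witness*. If a complete assignment falsifies one of $L_1,\ldots,L_t$, then its shortest initial segment rejected by one of these lines is fresh, with a witness at most $t$.

**Lemma 3.2.** *Every fresh position is false. In particular, a QBC with a falsity proof is false.*

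**Proof.** Suppose that $a$ is true and fresh, and choose $a$ and its witness $t$ with $t$ least. No earlier line rejects $a$ or an initial segment of $a$. Let $\exists$ follow a winning strategy from $a$. If the outcome falsified an earlier line, the play would pass through a fresh position that extends $a$ and has a smaller witness. That position would be true, contrary to the choice of $t$. So the QBC in Definition 3.1 is true and has no false relaxation, a contradiction.

If some line is the constant $0$, then every play passes through a fresh position, so $\exists$ has no winning strategy. $\Box$

**Proposition 3.3.** *At every level $\ell\ge2$ the following hold.*

1. *Any line entailed by $\phi$ and the earlier lines may be appended to a proof.*
2. *Suppose that the last variable of an earlier line $L$ is a universal variable $y$, and that $\theta$ is a circuit on the variables preceding $y$. Then $L[y/\theta]$ may be appended.*
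3. *A QU-resolution falsity proof from Chen's axiom set $H(\Phi,\Pi_\ell)$ can be converted to a falsity proof of level $\ell$ that consists of equally many clauses.*

**Proof.** In (1), a rejected position leaves an unsatisfiable matrix. In (2), let the index of the new line end just before $y$, and consider the relaxation that puts all universal variables first. From a rejected position $a$, player $\forall$ wins by setting $y=\theta(a)$. Part (3) is proved in Appendix A. $\Box$

Checking a line of a level-$\ell$ proof is a $\Pi^p_{\ell+1}$ question. The systems of level $\ell$ and depth at most $\ell$, for $\ell=2,3,\ldots$, are sound by Lemma 3.2, and they are complete because relaxing QU-res is. They therefore form a proof system ensemble in the sense of [8]. By (1) and (2), level $2$ already contains the Frege systems with universal reduction of [3], equipped with an NP oracle.

## 4 Random formulas and their phase transition

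### 4.1 The model

Fix $q\ge3$ and put $k=\lceil C\log n\rceil$. Throughout, $C$ is a sufficiently large constant, and $n$ is sufficiently large in terms of all constants.

The prefix has $q$ alternating blocks of $n$ variables each, the last of which is existential. A *full clause* has $k$ literals, on distinct variables, from each block. The random QBF $\Phi=\vec P:\phi$ of *density* $\mu$ contains an independent Poisson number of copies of each full clause, with mean $\mu/\binom nk^q$. This is the Poisson form of the model of [9]. The expected number of clauses is $\mu2^{kq}$, and a fixed complete assignment satisfies $\phi$ with probability $e^{-\mu}$.

A *$j$-node* is an assignment to the first $j$ blocks. Its *children* are its $2^n$ extensions to $(j+1)$-nodes. A $q$-node is *rare* if it satisfies $\phi$, and any other node is *rare* if it has no rare child. Thus a node is rare when the player who has just moved can win from it. When $q$ is odd, the rare $j$-nodes are the true ones for odd $j$ and the false ones for even $j$. Let $\pi_j$ be the probability that a given $j$-node is rare.

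Define
$$\xi_{q+1}=\mu,\qquad p_j=e^{-\xi_{j+1}},\qquad \xi_j=2^np_j .$$
If nodes were independent, $p_j$ would approximate $\pi_j$. We call $\mu$ *critical* if $2^{-n}\le\xi_1\le n$. Each value of $\xi_1$ in this range determines a density, through $\xi_{j+1}=n\ln2-\ln\xi_j$, and this density is $n\ln2-O(\log n)$.

**Theorem 4.1.** *Let $q$ be odd and let $c>0$. For sufficiently large $C$ and every critical $\mu$,*
$$\Pr[\Phi\text{ is false}]=(1\pm n^{-c})\,e^{-\xi_1}.$$

The probability of falsity increases with $\mu$, so the critical densities include all those at which it is bounded away from $0$ and $1$.

A full clause is *alive* at a $j$-node $v$ if $v$ falsifies all of its literals in the first $j$ blocks. The *residue* of $v$ is the multiset of the remaining parts of the clauses of $\phi$ that are alive at $v$. Whether $v$ is rare is a monotone function of its residue (increasing or decreasing), and this function is the same for all $j$-nodes.

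Suppose that the $j$-nodes $v$ and $w$ differ in $h_i$ variables of block $i$. Of the full clauses alive at $v$, the fraction also alive at $w$ is
$$\rho(v,w)=\prod_{i\le j}\binom{n-h_i}{k}\Big/\binom nk\ \le\ \exp\Big(-\frac kn\sum_i h_i\Big).\tag{1}$$
The two residues have the form $R_0+R_1$ and $R_0+R_2$, where the $R_i$ are independent Poisson multisets. Their means are $\rho$, $1-\rho$ and $1-\rho$ times those of a single residue.

### 4.2 An inequality of Janson type

Janson's inequality [14], and its extension to monotone events [16], need most pairs of events to be independent. Here almost all pairs are dependent. We follow Janson's method of differentiating a generating function, and replace independence by Lemma 2.1 and a coupling.

Let $\Lambda$ be the set of children of some $(j-1)$-nodes, and let $A_v$ be the event that $v$ is rare. Put
$$\pi=\pi_j,\qquad \lambda=\pi|\Lambda|,\qquad I=\mu\Big|\frac{d\ln\pi}{d\mu}\Big|,\qquad \Delta=\max_{v\in\Lambda}\sum_{w\in\Lambda\setminus\{v\}}\big(\Pr[A_w\mid A_v]-\pi\big).$$

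**Lemma 4.2.** *If $\pi\le1/2$, then*
$$(1-\pi)^{|\Lambda|}\le\Pr[\text{no node of }\Lambda\text{ is rare}]\le e^{-\lambda(1-\eta)},$$
*where $\eta=\sqrt{2^{-k}\lambda}+2^{-k}\lambda I+\Delta+\sqrt{\lambda\Delta}$.*

**Proof.** The lower bound is Harris's inequality. Let $W$ count the rare nodes of $\Lambda$. For $0\le\theta<1$ put $G=(1-\theta)^W$ and $F(\theta)=\mathbb EG$. Then $F(\theta)\ge(1-\pi)^{|\Lambda|}\ge e^{-2\lambda}$, and
$$-F'(\theta)=\pi\sum_{v\in\Lambda}\mathbb E\big[(1-\theta)^{W-1}\mid A_v\big].\tag{2}$$
It suffices to show that $-F'/F\ge\lambda(1-\eta)$, and then to integrate over $\theta$.

Fix $v$. Split the formula into the multiplicities of the full clauses alive at $v$, and the remaining multiplicities $R$. Let $S'$ have the distribution of the first part, and let $S$ have that distribution conditioned on $A_v$. Couple $S$ and $S'$ so that they are coordinatewise ordered and independent of $R$. The expected $\ell_1$-distance between them is the difference of their expected totals. Differentiating the Poisson probabilities with respect to $\mu$ shows that this difference is $I$.

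Call $w\in\Lambda\setminus\{v\}$ *touched* if some clause on which $S$ and $S'$ differ is alive at $w$. Each clause is alive at no more than $2^{-k}|\Lambda|$ nodes of $\Lambda$. So the expected number of touched nodes is at most $2^{-k}|\Lambda|I$. An untouched node has the same residue in $(S,R)$ and in $(S',R)$, and therefore
$$(1-\theta)^{W(S,R)-1}\ \ge\ G(S',R)\cdot\mathbf 1[\text{no touched node is rare in }(S,R)].$$
For fixed $S$ and $S'$, both factors on the right are monotone in $R$, in the same direction. Define
$$g_v(S')=\mathbb E_R\,G(S',R),\qquad a_w(S)=\Pr_R[w\text{ is rare in }(S,R)],\qquad Y=\sum_{w\text{ touched}}a_w(S).$$
Harris's inequality and a union bound give
$$\frac{\mathbb E[(1-\theta)^{W-1}\mid A_v]}{F}\ \ge\ \mathbb E\Big[\frac{g_v(S')}{F}(1-Y)_+\Big]\ \ge\ 1-\mathbb E\Big(1-\frac{g_v(S')}F\Big)_+-\mathbb EY.\tag{3}$$
By Lemma 2.1 with $\gamma=2^{-k}$, the average over $v$ of $\mathbb E(1-g_v(S')/F)_+$ is at most $\sqrt{2^{-k}\lambda}$.

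It remains to bound $\mathbb EY$. Put $\delta_w=\Pr[A_w\mid A_v]-\pi\ge0$. The coupling gives $a_w(S)\ge a_w(S')$, and the difference has mean $\delta_w$. By the decomposition of residues after (1), $\mathbb E\,a_w(S')^2=\Pr[A_v\cap A_w]$. Thus $a_w(S')$ has mean $\pi$ and variance $\pi\delta_w$, and
$$\mathbb E\,(a_w(S)-\pi)_+\le\delta_w+\sqrt{\pi\delta_w}.$$
Summing over $w$ and applying Cauchy–Schwarz, we obtain
$$\mathbb EY\le\pi\cdot2^{-k}|\Lambda|I+\sum_{w\ne v}\big(\delta_w+\sqrt{\pi\delta_w}\big)\le2^{-k}\lambda I+\Delta+\sqrt{\lambda\Delta}.$$
Together with (2) and (3), this proves the lemma. $\Box$

### 4.3 Rare nodes are almost independent

Let $J_0$ be the set of critical densities. For $j\ge1$ let $J_j=\{\mu:2^{-2n}\le\xi_j\le3n\}$. We need two elementary facts about the recursion.

First, if $j\ge1$ and $\mu\in J_j$, then $0.69n\le\xi_i\le2.1n$ for all $i>j$. Hence $\mu\in J_{j-1}$ implies $2^{-n}\le\xi_j\le2.1n$, for every $j\ge1$.

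Second, changing $\xi_{i+1}$ by $h$ multiplies $\xi_i$ by $e^{-h}$. So if $\mu\in J_{j-1}$, $\beta\ge q+1$ and $|\mu'-\mu|\le n^{-\beta}$, then
$$\xi_j(\mu')=(1+O(n^{q-\beta}))\,\xi_j(\mu),\qquad\text{and in particular }\mu'\in J_j.\tag{4}$$

**Proposition 4.3.** *Let $0\le j<q$ and $c>0$. For sufficiently large $C$, every $\mu\in J_j$, and any $t\le n^2$ distinct $j$-nodes, the probability that all of them are rare is $(1\pm n^{-c})p_j^{\,t}$.*

The case $j=0$ is Theorem 4.1.

**Proof.** For $j=q,q-1,\ldots,1$ in turn, we prove the statement for $(j-1)$-nodes. Let $\mu\in J_{j-1}$, and let $\Lambda$ be the set of children of the $t$ given nodes. We must show that $\Lambda$ has no rare node with probability $(1\pm n^{-c})e^{-t\xi_j}$. Note that $t\xi_j=O(n^3)$.

*The case $j=q$.* Here $\pi=e^{-\mu}$, $\lambda=t\xi_q$ and $I=\mu$. Moreover,
$$\Pr[A_w\mid A_v]-\pi=e^{-\mu(1-\rho(v,w))}-e^{-\mu}.$$
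Fix $v$, and group the nodes $w\ne v$ by their distance $h$ from $v$ in the last block. We use (1), the bound $\mu\ge0.69n$, and the inequality $1-e^{-s}\ge0.63\min(s,1)$.

- The nodes with $h=0$ differ from $v$ in an earlier block. They contribute at most $te^{-0.43k}$.
- The nodes with $1\le h\le n/k$ contribute at most $t\sum_{h\ge1}(ne^{-0.43k})^h$.
- There are at most $te^{0.33n}$ nodes with $n/k<h<n/10$, and each contributes at most $e^{-0.43n}$.
- The nodes with $h\ge n/10$ have $\rho\le e^{-k/10}$. Together they contribute at most $2\lambda\mu e^{-k/10}$.

Thus $\Delta$, and with it $\eta$, is below any prescribed inverse power of $n$ once $C$ is large. Since $\pi=O(n2^{-n})$, both bounds in Lemma 4.2 are $(1\pm n^{-c})e^{-t\xi_q}$.

*The case $j<q$.* Apply the induction hypothesis with exponent $c'=2c+14$. Throughout $J_j$ it gives $\pi_j=(1\pm n^{-c'})p_j$ and $\Delta=O(n^{3-c'})$. The lower bound of Lemma 4.2 is then $\exp(-t\xi_j+O(n^{3-c'}))$, as required.

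For the upper bound we must control $I$, and we do so by moving to a nearby density. Put $\beta=c+q+4$. The probability that $\Lambda$ has no rare node is monotone in the density. Take the interval of length $n^{-\beta}$ with endpoint $\mu$ on which this probability is at least its value at $\mu$. By (4) and the induction hypothesis, $\ln\pi_j$ changes by at most $1$ across the interval. The mean value theorem gives a point $\mu'$ of the interval at which $I=O(n^{\beta+1})$.

At $\mu'$ we have $\lambda=t\xi_j(\mu)+O(n^{-c-1})$. For large $C$ we also have $\eta=O(n^{-c-4})$. Lemma 4.2 at $\mu'$ now gives the upper bound $\exp(-t\xi_j(\mu)+O(n^{-c-1}))$. $\Box$

From now on $\mu$ is critical. Then $2^n\pi_j\le3n$ for $j\ge1$, and $2^n\pi_j\ge n/2$ for $j\ge2$.

**Corollary 4.4.** *With probability at least $1-2^{-2n^2}$, the following holds for all $1\le j<q$. However one fixes all but one of the first $j$ blocks, fewer than $n^2$ assignments to the remaining block give a rare $j$-node.*

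**Proof.** There are at most $q^22^{qn}$ choices. By Proposition 4.3, each fails with probability at most $2\binom{2^n}{n^2}p_j^{n^2}\le2(6/n)^{n^2}$. $\Box$

## 5 Winning positions are pseudorandom

Braverman [6] proved that a probability density whose nonconstant low-degree Fourier coefficients vanish fools bounded-depth circuits. We need a version in which these coefficients are only small in $\ell_2$. It amounts to the existence of $L_2$ sandwiching polynomials, a notion studied in learning theory [7]. We give a proof in Appendix B.

**Lemma 5.1.** *There is an absolute constant $K$ with the following property. Let $D$ be a circuit of depth $d\ge1$ and size $s$, let $0<\delta\le1/2$, and let $t\ge(Kd\log(s/\delta))^{Kd}$. If $f\ge0$ and $\sum_{|S|\le t}\widehat{(f-1)}(S)^2\le\delta^2$, then $|\mathbb E[fD]-\mathbb ED|\le11\delta$.*

Call a circuit *small* if its depth $d$ and size $s$ satisfy $(Kd\log(sn^4))^{Kd}\le\sqrt n$. For a $(j-2)$-node $y$, define a function on $\{0,1\}^{2n}$ by
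$$f_y(x,u)=\mathbf 1[(y,x,u)\text{ is rare}]/\pi_j .$$

**Theorem 5.2.** *With probability at least $1-2^{-n^2}$, the conclusion of Corollary 4.4 holds, and*
$$|\mathbb E[f_yD]-\mathbb ED|\le n^{-2}$$
*for all $2\le j<q$, all $(j-2)$-nodes $y$ and all small circuits $D$.*

**Proof.** Fix $j$ and $y$, and put $f=f_y$ and $\delta=n^{-4}$. Choose a subcube $Q$ of values of $x$ by making each variable $0$, $1$ or free, independently and with equal probabilities. Restrict $f$ to $Q\times\{0,1\}^n$, a cube of dimension $N=n+\dim Q$. Let $Z_Q$ be the sum of the squared Fourier coefficients of $f-1$ on this cube in degrees at most $\sqrt n$. We first bound the expectation of $Z_Q$.

Each possible remaining part of a clause occurs in a residue independently, with probability $1-e^{-\alpha}$ for some $\alpha>0$. For two nodes with $\rho(v,w)=\rho$, the two indicators of its occurrence have correlation coefficient $(e^{\alpha\rho}-1)/(e^\alpha-1)$. Expand the rarity function in the orthonormal product basis for these indicators. This expresses the covariance of two values of $f$ as a nonnegative combination of powers of that coefficient. So the covariance is
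$$\kappa(\rho)=\sum_{r\ge1}a_r\rho^r,\qquad\text{with all }a_r\ge0 .$$
We have $\kappa(1)\le1/\pi_j\le2^n$. Two nodes at Hamming distance $1$ have $\rho=1-k/n$, so Proposition 4.3 with $c=15$ gives $\kappa(1-k/n)\le4n^{-15}$. Putting $r_0=(n/k)\ln n$, we get
$$\sum_{r<r_0}a_r\le(1-k/n)^{-r_0}\,\kappa(1-k/n)\le4n^{-13}.$$

Regard $\rho$ as a function of the difference of two points of the cube. Then $\mathbb EZ_Q$ is the sum of the Fourier coefficients of $\kappa(\rho)$ in degrees at most $\sqrt n$. By (1), $\rho$ is an average of indicators that certain coordinates are zero. So the Fourier coefficients of $\rho$, and of each power $\rho^r$, are nonnegative and sum to $1$. For $r\ge r_0$, inequality (1) shows that each coefficient of $\rho^r$ is at most
$$\mathbb E\rho^r\le2^{-N}(1+e^{-rk/n})^N\le2^{-N}(1+1/n)^{2n}\le8\cdot2^{-N}.$$
Consequently,
$$\mathbb EZ_Q\le4n^{-13}+8(2n+1)^{\sqrt n}\,2^{-\dim Q}.$$
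The average of $2^{-\dim Q}$ is $(5/6)^n$, so the average of $\mathbb EZ_Q$ over $Q$ is at most $\delta^3$.

Call $Q$ *bad* if $Z_Q>\delta^2$. By Markov's inequality, the expected fraction of bad subcubes is at most $\delta$. Let $G$ be the indicator that this fraction is at least $2\delta$. Whether $Q$ is bad depends only on the full clauses that the fixed variables of $Q$ do not satisfy. Each full clause is among these with probability $(2/3)^k$. Conditioning on $G=1$ raises the average probability of being bad by at least $\delta$. It therefore moves the corresponding marginals by at least $\delta$ in average total variation distance. Lemma 2.1 gives
$$\mathbb EG\le\exp\big(-2\delta^2(3/2)^k\big)\le2^{-2n^2}.$$
We can thus take a union bound over $j$, $y$ and the failure of Corollary 4.4.

Now let $D$ be small, and average over $Q$. If $Q$ is not bad, Lemma 5.1 bounds the error on $Q\times\{0,1\}^n$ by $11\delta$. If $Q$ is bad, the error is at most $2n$, since Corollary 4.4 bounds the mean of $f$ there by $2n$. The total is at most $11\delta+4n\delta\le n^{-2}$. $\Box$

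We will use the theorem in two ways. Let $D$ be a small circuit on the grandchildren of $y$.

- **(P1)** $D$ accepts at most $3n2^n(\mathbb ED+n^{-2})$ rare nodes.
- **(P2)** If $D$ accepts no rare node, then $\mathbb ED\le n^{-2}$.

## 6 Lower bound for *relaxing Frege*

**Theorem 6.1.** *There is an absolute constant $\varepsilon>0$ such that the following holds for every odd $q\ge5$, all sufficiently large $C$, all sufficiently large $n$, and every critical $\mu$.*

1. *With probability at least $1-2^{-n^2}$, for all $1\le d\le\varepsilon\log n/\log\log n$, every falsity proof of $\Phi$ of level $q-2$ and depth $d$ has size greater than $2^{n^{\varepsilon/d}}$.*
2. *If $\Phi$ is false, it has a falsity proof of level $q-1$ with one line.*

For (2), take the constant $0$ with index $n$. It is a legal line because $\Phi[x]$ is a false $\Pi_{q-1}$ formula for every $1$-node $x$.

For (1), fix a formula that satisfies the conclusions of Theorem 5.2. Suppose that it has a falsity proof of level $q-2$, depth $d$ and size $s\le2^{n^{\varepsilon/d}}$. Append the constant $0$ with index $0$, so that the empty position is rejected.

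By their definition, the fresh positions of any one length are recognized by a circuit of depth $d+2$ and size $O(s^2)$. Each circuit used below is a disjunction of $O(n^4)$ restrictions of such circuits. Since $d\le\log n\le n^{\varepsilon/d}$, the quantity in the definition of smallness is $2^{O(d)}n^{O(\varepsilon)}$, with absolute implied constants. So all these circuits are small, for a suitable $\varepsilon$.

Let $j$ be odd, with $3\le j\le q-2$. Block $j$ is existential and block $j+1$ is universal. Call a $j$-node *exposed* if it is comparable with a fresh position whose length $i$ satisfies $(j-1)n<i\le(j+1)n$. Put $r=\lceil4\log n\rceil$. We say that the node is exposed *early* if this holds with $i\le jn+r$, and *late* if it holds with $i>jn+r$.

**Lemma 6.2.**

1. *For each $(j-1)$-node, at most a $6/n$ fraction of its children are exposed late.*
2. *For each $(j-3)$-node $y$, there are at most $(6/n)2^{2n}$ triples $(x,u,z)$ such that $(y,x,u)$ is rare and $(y,x,u,z)$ is exposed early.*

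**Proof.** For (1), fix the $(j-1)$-node $y$. Let $D$ accept $(z,u)$ if $(y,z,u)$ has a fresh initial segment of length greater than $jn+r$. Such a segment is false by Lemma 3.2. It ends in a universal block, so it extends to a false $(j+1)$-node. That node is rare and is accepted by $D$.

In particular, if $D$ accepts $(z,u)$, then $u$ agrees in its first $r$ bits with one of the fewer than $n^2$ rare children of $(y,z)$. Hence $\mathbb ED\le n^22^{-r}\le n^{-2}$. By (P1), $D$ accepts at most $(6/n)2^n$ rare nodes. Each child of $y$ that is exposed late is the parent of one of these.

For (2), let $D$ accept $(x,u,z)$ if $(y,x,u,z)$ is exposed early. To compute $D$, try every initial segment that ends in block $j$, and every extension by at most $r$ bits.

An exposed node is false. Indeed, either it arises from a false position by existential moves, or universal moves lead from it to a false position. As $j$ is odd, $D$ accepts no rare $j$-node. Applying (P2) for each fixed $x$ gives $\mathbb ED\le n^{-2}$.

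Now fix $z$ instead, and regard $D(\cdot,\cdot,z)$ as a circuit on the grandchildren of $y$. Applying (P1) and summing over $z$ bounds the number of triples by $3n2^{2n}\cdot2n^{-2}$. $\Box$

We define *safe* $j$-nodes for $j=q-1,q-3,\ldots,2$. Every $(q-1)$-node is safe. A node is an *option* if it is not exposed and all of its children are safe. For even $j\le q-3$, a $j$-node is safe if it is true, or if at least $n^2$ of its children are options. An unsafe node is false, and hence rare.

**Lemma 6.3.** *Some $1$-node has only safe children.*

**Proof.** Suppose not. For each odd-numbered node that has an unsafe child, fix one such child. Let $\exists$ move uniformly at random, and let $\forall$ always move to the fixed child. Stop when $\forall$ has no unsafe child to move to.

The play stops at a $j$-node with $j$ odd and $3\le j\le q-2$. This node is either exposed or an option. Its parent is unsafe, and so has fewer than $n^2$ options among its children. The play therefore reaches an exposed node with probability at least $1-qn^22^{-n}$.

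On the other hand, fix $j$. By Lemma 6.2(1), the play reaches a $j$-node that is exposed late with probability at most $6/n$. Next, condition on reaching a given $(j-3)$-node $y$. If the play continues to $(y,x,u,z)$, then $(y,x,u)$ is rare, and each such triple has probability at most $2^{-2n}$. By Lemma 6.2(2), the play reaches a $j$-node that is exposed early with probability at most $6/n$. The total over all $j$ is at most $12q/n$, a contradiction. $\Box$

**Proof of Theorem 6.1(1).** Let $x$ be a $1$-node with only safe children. Let $L_t$ be the first line that rejects a position $a$ of length at most $2n$ comparable with $x$. Such a line exists, since the empty position is rejected. By Definition 3.1, the QBC
$$(\vec P:\phi\wedge L_1\wedge\cdots\wedge L_{t-1})[a]$$
has a false $\Pi_{q-2}$-relaxation. We show that $\exists$ wins this relaxation.

There is an odd $j$ with $3\le j\le q-2$ such that all of block $j+1$ precedes all of block $j$ in the relaxation. Otherwise, for each such $j$, choose a variable of block $j$ that precedes a variable of block $j+1$. Each universal block still precedes the existential block after it. So these variables, followed by a variable of block $q$, form a subsequence $\exists\forall\cdots\exists$ of length $q-2$. A $\Pi_{q-2}$ prefix has no such subsequence.

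Player $\exists$ completes the first block according to $x$. Whatever the second block is, the resulting $2$-node is safe. For $i=3,5,\ldots,j$, she chooses block $i$ from the current safe $(i-1)$-node $y$ as follows.

- If $y$ is true, she follows a winning strategy for $\Phi[y]$ for the rest of the game.
- If $y$ is false and $i<j$, she chooses an option. The next even-numbered node is again safe.
- If $y$ is false and $i=j$, she already knows the assignment $u$ to block $j+1$. There are at least $n^2$ options $(y,z)$. By Corollary 4.4, fewer than $n^2$ values of $z$ make $(y,z,u)$ false. She chooses an option for which $(y,z,u)$ is true, and follows a winning strategy from that node.

Her choice for each block is a function of the earlier universal blocks and, in the case of block $j$, of block $j+1$. So the strategy is legal in the relaxation. Every outcome satisfies $\phi$.

Suppose that an outcome falsifies one of $L_1,\ldots,L_{t-1}$. Let $b$ be its shortest initial segment rejected by one of these lines. Then $b$ is fresh, and hence false. By the choice of $t$, its length exceeds $2n$. It also ends before the node at which $\exists$ starts to follow a winning strategy, since all positions from there on are true. So $b$ ends in block $i$ or $i+1$ for some $i$ at which $\exists$ chose an option. This option is then exposed, which is impossible.

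Thus $\exists$ wins the relaxation, a contradiction. $\Box$

**Corollary 6.4.** *Let the odd number $q=q(n)$ tend to infinity sufficiently slowly, with $C$ chosen accordingly, and choose $\mu$ so that $\xi_1=1/n$. With probability tending to $1$, the formula $\Phi$ is false and has size at most $n^{\log n}$. For every fixed level $\ell$ and depth $d$, with probability tending to $1$ it has no falsity proof of size at most $2^{n^{\varepsilon/d}}$.*

**Proof.** Let $q$ grow slowly enough that Theorems 4.1 and 6.1 apply to $n$ and $q(n)$, and that $\mu2^{kq}\le n^{(\log n)/2}$. Eventually $q-2\ge\ell$, and then a proof of level $\ell$ is also a proof of level $q-2$. $\Box$

By Proposition 3.3, the corollary applies to relaxing QU-res and to bounded-depth Frege with universal reduction and an NP oracle.

## 7 Discussion

The depth restriction cannot be removed without proving general circuit lower bounds. Suppose that $\Phi$ is false and that, for each $i$, a circuit $T_i$ recognizes the true positions of length $i$. Then $T_{qn},\ldots,T_0$ is a falsity proof of level $2$. For fixed $q$, these circuits have polynomial size if $\mathrm{NP}\subseteq\mathrm{P/poly}$.

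The structure theory applies to other systems too. By Corollary 4.4, one assignment to the second block wins against fewer than $n^2$ assignments to the first. So for odd $q\ge3$, every winning strategy for $\forall$ uses at least $2^n/n^2$ different first responses. This bounds the *cost* of $\Phi$ in the sense of [1], the parameter from which that paper derives its lower bounds for cutting planes and polynomial calculus.

Three questions remain open. The first is whether Theorem 6.1 holds for constant clause width; our error terms are useful only when $2^{-k}$ is polynomially small. The second is whether it holds for lines with modular gates. The third concerns the higher-level oracle rule of [4], which is phrased in terms of models of a relaxation. We do not know whether relaxing Frege simulates that rule above the NP level, and we claim no lower bound for it.

## A Proof of Proposition 3.3(3)

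We recall the axioms of [8]. For a clause $E$, obtain a QBC $\Phi_E$ from $\Phi$ by substituting the assignment that falsifies $E$, and making existential every remaining variable whose block strictly precedes the last block occurring in $E$. Then $E\in H(\Phi,\Pi_\ell)$ if $\Phi_E$ has a false $\Pi_\ell$-relaxation.

Let $E^*$ be $E$ without the universal literals that follow all of its existential literals. Let its index be the place in the prefix of its last variable, or $0$ if it is empty. We replace each clause $E$ of the given proof by $E^*$. Let $a$ be a position that $E^*$ rejects.

If $E$ is obtained by universal elimination, then $E^*$ repeats an earlier line. If $E$ is a resolvent, then the earlier lines entail $E$. In the relaxation with all universal variables first, $\forall$ wins from $a$ by falsifying the deleted literals.

If $E$ is an axiom, take a false $\Pi_\ell$-relaxation of $\Phi_E$. The variables of $a$ outside $E$ are existential in it, so it stays false when they are fixed according to $a$. Let $Y$ be the set of universal variables of $\Phi[a]$ that were substituted or made existential in $\Phi_E$. Fix those of the second kind to $0$, which again preserves falsity. Now restore all variables of $Y$ in the matrix, and quantify them universally at the front. The result is a false $\Pi_\ell$-relaxation of $\Phi[a]$, and it stays false when the earlier lines are conjoined. $\Box$

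## B Proof of Lemma 5.1

Call a quantity *moderate* if it is at most $O(d\log(s/\delta))^{O(d)}$. Let $T_\tau$ be the noise operator that multiplies Fourier coefficients of degree $r$ by $e^{-\tau r}$. It is self-adjoint and does not increase the supremum norm. We use three published results.

**(B1)** Braverman [6]. For a circuit of depth $d$ and size $s$, and any distribution $\nu$, there are a real polynomial $P$ and a circuit $\mathcal E$ such that $\nu(\mathcal E=1)\le\delta$, and $P$ equals the given circuit wherever $\mathcal E=0$. Both $\deg P$ and $\log\|P\|_\infty$ are moderate. The circuit $\mathcal E$ has depth at most $d+3$, and its size is $s^{O(1)}$ times a moderate quantity.

**(B2)** Tal [17]. For a circuit of depth $d'$ and size $s'$, the squared Fourier coefficients of degree above $b$ sum to at most $2\cdot2^{-b/O(\log s')^{d'-1}}$.

**(B3)** Mendel and Naor [15, Theorem 5.1], for real-valued functions and exponent $4/3$. There are absolute constants $A,B,C_0>0$ such that, if $0<\tau\le1$ and all Fourier coefficients of $h$ of degree below $m$ vanish, then
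$$\|T_\tau h\|_{4/3}\le C_0\,e^{-Am\tau^B}\|h\|_{4/3}.$$

The hypothesis of the lemma gives $|\mathbb Ef-1|\le\delta$. Apply (B1) to the circuit $1-D$, with $\nu$ proportional to $1+f$. Then $\mathbb E[(1+f)\mathcal E]\le3\delta$. Choose a moderate integer $J\ge1$ with $3\cdot2^{-J}\|P\|_\infty\le\delta$.

We first approximate $\mathcal E$ in $L_4$. By (B2), there is a moderate $b\ge1$ above which $\mathcal E$ has Fourier weight at most $2^{-6J}$. Put $\tau=1/(8b)$ and $U=(\mathrm{Id}-T_\tau)^J\mathcal E$. Then
$$\|U\|_\infty\le2^J,\qquad\|U\|_2^2\le(\tau b)^{2J}+2^{-6J}=2^{1-6J},$$
and so $\|U\|_4\le2^{1-J}$. Expanding the power shows that $\mathcal E-U=T_\tau g$ for some $g$ with $\|g\|_\infty\le2^J$.

By duality, the $L_4$-distance from $T_\tau g$ to the polynomials of degree below $m$ is the maximum of $\mathbb E[g\,T_\tau h]$, taken over all $h$ that are orthogonal to these polynomials and have $\|h\|_{4/3}\le1$. By (B3), this distance is at most $2^{-J}$ for a moderate $m$. We obtain a polynomial $\tilde{\mathcal E}$ of moderate degree with $\|\mathcal E-\tilde{\mathcal E}\|_4\le3\cdot2^{-J}$.

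As in [6], put
$$V=\big(1-P(1-\tilde{\mathcal E})\big)^2.$$
Its degree is moderate, and hence at most $t$ if $K$ is large enough. Wherever $D=1$ and $\mathcal E=0$ we have $P=0$ and $V=1$. Therefore $D\le V+\mathcal E$ everywhere.

Let $H=D\vee\mathcal E$. Then $H=1-P(1-\mathcal E)$, so $1-P(1-\tilde{\mathcal E})$ is within $\delta$ of $H$ in $L_4$. It follows that
$$\|V\|_2\le(1+\delta)^2\le4,\qquad \mathbb EV\le(\|H\|_2+\delta)^2\le\mathbb ED+\mathbb E\mathcal E+3\delta.$$
Since $\deg V\le t$, the hypothesis and Cauchy–Schwarz give $\mathbb E[(f-1)V]\le4\delta$. Thus
$$\mathbb E[fD]\le\mathbb E[fV]+\mathbb E[f\mathcal E]\le\mathbb ED+7\delta+\mathbb E[(1+f)\mathcal E]\le\mathbb ED+10\delta.$$
Applying this inequality to $1-D$, and using $\mathbb Ef\ge1-\delta$, gives $\mathbb E[fD]\ge\mathbb ED-11\delta$. $\Box$
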